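\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dg}{(-\Delta)^{\gamma/2}}

\title{Justification of the Point Vortex Approximation for the Surface Quasi-Geostrophic Equation and More Singular Active Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

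\begin{abstract}
We derive the point vortex model from the generalized surface quasi-geostrophic equations with parameter $\alpha\in[0,3/2)$, for intensities of arbitrary sign, on every collision-free time interval, and with zero or vanishing dissipation. This range contains the SQG equation $\alpha=1$. Earlier results for general concentrated data, including those of Rosenzweig and of Cavallaro, Garra, and Marchioro, require $\alpha<1$. Our theorem applies to a class of weak solutions which exist globally, so no assumption on the lifespan is needed. In the inviscid case, we also show that vortices of initial radius $\ep$ remain supported within distance $\ep^\beta$ of the point vortices for times of order $|\log\ep|$.
\end{abstract}

\section{Introduction}
\subsection{Generalized Surface Quasi-Geostrophic Equation}
For $\alpha\in[0,2)$, $\gamma\in[0,2]$, and $\kappa\ge0$, the \emph{generalized surface quasi-geostrophic (gSQG) equation} on $\R^2$ is
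\begin{equation}\label{eq:gSQG}
\begin{cases}
\p_t\theta+u\cdot\nabla\theta+\kappa\Dg\theta=0,\\
u=\nabla^\perp(-\Delta)^{-1+\alpha/2}\theta=K*\theta,\\
\theta(0)=\theta^0,
\end{cases}
\qquad K(z)=-c_\alpha\frac{z^\perp}{|z|^{2+\alpha}},
\end{equation}
with $c_\alpha>0$. When $\kappa=0$, the value $\alpha=0$ gives the 2D Euler equation. The value $\alpha=1$ gives the \emph{SQG equation}, which models the surface temperature of a rapidly rotating stratified fluid and has been studied intensively since \cite{CMT}. The equations with $\alpha\in(0,1)$ are called \emph{modified SQG (mSQG)}. For $\alpha\ge1$, the kernel $K$ is not locally integrable, and a bounded scalar may generate an unbounded velocity.

Classical solutions exist for short times, and weak solutions exist globally \cite{Resnick,CCCGW}. A vortex of radius $\ep$ and unit intensity turns over in time $\ep^{2+\alpha}$, so the local theory says nothing about it on a fixed time interval. We therefore use the symmetrized weak formulation (cf.\ \cite{Schochet}), in which the nonlinearity is
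\begin{equation}
\Nc(f,\varphi)\coloneqq\frac12\iint K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)f(x)f(y)\,dx\,dy .
\end{equation}

\begin{mydef}[Admissible solution]\label{def:adm}
Let $\theta^0\in L^1\cap L^\infty$. A map $\theta:[0,T]\to L^1\cap L^\infty$ with $\theta(0)=\theta^0$, continuous in the sense of distributions, is an \emph{admissible solution} of \eqref{eq:gSQG} if the following hold for every $t\in[0,T]$.
\begin{enumerate}[(a)]
\item For all $\varphi\in C_c^\infty([0,T]\times\R^2)$,
\begin{equation}\label{eq:weak}
\int\varphi(t)\theta(t)-\int\varphi(0)\theta^0=\int_0^t\Big(\Nc(\theta,\varphi)+\int\big(\p_t\varphi-\kappa\Dg\varphi\big)\theta\Big)dt'.
\end{equation}
\item $\|\theta(t)\|_{L^1}\le\|\theta^0\|_{L^1}$ and $\|\theta(t)\|_{L^\infty}\le\|\theta^0\|_{L^\infty}$.
\item If $\theta^0$ is nonnegative (nonpositive), then so is $\theta(t)$.
\end{enumerate}
\end{mydef}

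Smooth decaying solutions are admissible, and every $\theta^0\in L^1\cap L^\infty$ gives rise to a global admissible solution (see Section \ref{ssec:weak}).

\subsection{Point Vortex Model}
Given intensities $a_1,\dots,a_N\in\R\setminus\{0\}$ and distinct points $x_1^0,\dots,x_N^0\in\R^2$, the \emph{gSQG point vortex model} is
\begin{equation}\label{eq:PVM}
\dot x_i=\sum_{j\ne i}a_jK(x_i-x_j),\qquad x_i(0)=x_i^0 .
\end{equation}
It has a unique smooth solution for as long as the points stay separated. If the $a_i$ have identical sign, this solution is global \cite[Section 3]{Ros}.

To relate \eqref{eq:PVM} to \eqref{eq:gSQG}, set $\sigma_i\coloneqq\sgn a_i$ and consider data $\theta_\ep^0=\sum_{i=1}^N\theta_{i,\ep}^0$ with
\begin{equation}\label{eq:data}
\supp\theta_{i,\ep}^0\subset B(x_i^0,C_1\ep),\qquad \int\theta_{i,\ep}^0=a_i,\qquad 0\le\sigma_i\theta_{i,\ep}^0\le C_2\ep^{-2},
\end{equation}
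where $C_1,C_2$ do not depend on $\ep$. The flow is said to \emph{localize} if the corresponding solutions $\theta_\ep(t)$ converge weakly to $\sum_ia_i\delta_{x_i(t)}$ as $\ep\to0^+$.

We review what is known about this problem. For the Euler equation, localization with arbitrary signs is due to Marchioro and Pulvirenti \cite{MP}. Butt\`a and Marchioro \cite{BM} showed that the supports stay within distance $\ep^\beta$, $\beta<1/2$, of the point vortices for times of order $|\log\ep|$. The vanishing viscosity limit of the Navier--Stokes equation is treated in \cite{Mar90,Mar98,Gallay,CS}.

For inviscid mSQG, the first results are those of Cavallaro, Garra, and Marchioro \cite{CGM13} and of Geldhauser and Romito \cite{GR}. Rosenzweig \cite[Theorem 1.2]{Ros} proved localization for all $\alpha\in[0,1)$ and for dissipation satisfying $\kappa^{(2-\alpha)/2}/\ep^\alpha\to0$. He assumed that the intensities have identical sign and that the smooth solutions $\theta_\ep$ exist on a common time interval. Cavallaro, Garra, and Marchioro \cite{CGM21} then extended the result of \cite{BM} to $\alpha\in(0,1)$, with $\kappa=0$, arbitrary signs, and
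\begin{equation}\label{eq:CGM}
\beta<\frac{2-2\alpha}{4-\alpha}.
\end{equation}
Both arguments stop short of $\alpha=1$. Special concentrated solutions, such as co-rotating vortices and traveling pairs, have been constructed for gSQG (see e.g.\ \cite{GGS,CQZZ}). To our knowledge, however, localization of general data has remained open for every $\alpha\ge1$ when $N\ge2$; see also the recent discussion in \cite[Section 1.2]{GCR}.

\subsection{Main Results}
Our first theorem establishes localization for SQG and for a range of more singular equations.

\begin{thm}[gSQG localization]\label{thm:main}
Let $\alpha\in[0,3/2)$ and $\gamma\in[0,2]$. Suppose that the solution of \eqref{eq:PVM} exists on $[0,T]$ and that $\theta_\ep^0$ satisfies \eqref{eq:data}. Let $\kappa=\kappa(\ep)\ge0$ tend to zero as $\ep\to0^+$, and assume one of the following.
\begin{enumerate}[(A)]
\item The $a_i$ have identical sign. If $\alpha=1$, then $\kappa|\log\ep|\to0$, and if $\alpha>1$, then $\kappa^{2-\alpha}\ep^{2-2\alpha}\to0$. No rate is required if $\alpha<1$.
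\item The $a_i$ have arbitrary signs. If $\alpha<1$, then $\kappa^{(2-\alpha)/2}/\ep^\alpha\to0$, and if $\alpha\ge1$, then $\kappa=O(\ep^\tau)$ for some $\tau>\frac{2\alpha}{2-\alpha}$.
\end{enumerate}
Let $\theta_\ep$ be any admissible solution of \eqref{eq:gSQG} on $[0,T]$ with datum $\theta_\ep^0$. Then for every bounded continuous $f$,
\begin{equation}\label{eq:conv}
\lim_{\ep\to0^+}\ \sup_{0\le t\le T}\Big|\int f\,\theta_\ep(t)-\sum_{i=1}^Na_if(x_i(t))\Big|=0 .
\end{equation}
For small $\ep$, the supremum is at most $C(\ep+\kappa^{1/2})\|f\|_{W^{1,\infty}}$, with $C$ independent of $\ep$ and $f$.

If $\alpha=3/2$ and (B) holds, the same conclusions are valid on an interval $[0,T_*]$, with $T_*>0$ independent of $\ep$.
\end{thm}

The choice $\kappa=0$ is always allowed. In that case we can control the whole support, and for longer times.

\begin{thm}[Confinement of the support]\label{thm:supp}
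Let $\alpha\in[0,3/2)$, $\kappa=0$, $d>0$, and
\begin{equation}
0<\beta<\beta_\alpha\coloneqq\min\Big\{\frac{2}{4+\alpha},\frac{6-4\alpha}{8-3\alpha}\Big\}.
\end{equation}
Let $\theta^0_\ep$ satisfy \eqref{eq:data}. There exist $\zeta,\ep_0>0$ with the following property. Suppose that $\ep\le\ep_0$, that $T\le\zeta|\log\ep|$, and that $|x_i(t)-x_j(t)|\ge d$ on $[0,T]$ for $i\ne j$. Then every admissible solution with datum $\theta_\ep^0$ satisfies
\begin{equation}
\supp\theta_\ep(t)\subset\bigcup_{i=1}^NB(x_i(t),\ep^\beta),\qquad t\in[0,T].
\end{equation}
Moreover, on the $i$-th ball $\sigma_i\theta_\ep(t)\ge0$, and $\theta_\ep(t)$ has integral $a_i$ there.
\end{thm}

Theorem \ref{thm:main} contains the main theorem of \cite{Ros}. It enlarges the range of $\alpha$, and it removes the hypotheses on the signs, the smoothness, and the lifespan. For $\alpha\le1$ we have $\beta_\alpha=2/(4+\alpha)$. Hence Theorem \ref{thm:supp} improves \eqref{eq:CGM} for every $\alpha\in(0,1)$, and it allows any $\beta<2/5$ for SQG.

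\begin{remark}
If $\alpha<1$ and the intensities are positive, our estimate (Proposition \ref{prop:same}) does not involve $\|\theta^0_\ep\|_{L^\infty}$. The proof then gives \eqref{eq:conv} for any $\kappa\to0$ and any nonnegative data in $L^1\cap L^\infty$ of mass $\sum_ia_i$ which converge weakly to $\sum_ia_i\delta_{x_i^0}$.
\end{remark}

\begin{remark}
We do not know whether localization holds for $\alpha\in(3/2,2)$, or for long times when $\alpha=3/2$. We also do not claim that the conditions on $\kappa$ are optimal.
\end{remark}

\subsection{Outline of the Proof}
As in \cite{Mar90,Ros}, we measure concentration by a moment of inertia which is truncated at a fixed distance from each vortex. Since $\Nc(f,|x|^2)=0$, the self-interaction of a vortex contributes only through the truncation. Suppose that the truncation region carries mass $g$ and that $|\theta|\le M$. The Riesz potential estimate used in \cite{Ros,CGM21} bounds this contribution by
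\begin{equation}\label{eq:old}
g\cdot M^{\alpha/2}g^{1-\alpha/2}.
\end{equation}
For $g\sim\ep^2$ and $M\sim\ep^{-2}$, the second factor is $\ep^{2-2\alpha}$, which is small only for $\alpha<1$.

We instead use an almost sharp truncation, so that only pairs of points lying on opposite sides of one circle interact. Suppose that the annuli of width $\ell$ about this circle carry mass $O(g\ell)$. We show in Proposition \ref{prop:flux} that \eqref{eq:old} can then be replaced by $g\,\Omega_M(g)$, where
\begin{equation}\label{eq:Omega}
\Omega_M(g)\coloneqq
\begin{cases}
g,&\alpha<1,\\
g\log(2+M/g),&\alpha=1,\\
M^{\alpha-1}g^{2-\alpha},&\alpha>1.
\end{cases}
\end{equation}
For $\alpha>1$, the factor $\Omega_M(g)$ has size $\ep^{6-4\alpha}$. This is the origin of the threshold $3/2$.

A circle chosen in advance need not satisfy the annulus bound, so we let the solution select the circle. The second difference in $s$ of $\min\{|x|^2,s\}$, or of $(|x|^2-s)_+$, is up to sign a tent function about the circle $|x|^2=s$. Consequently, the annulus bound holds wherever the truncated moment, viewed as a function of $s$, is touched from the appropriate side by a smooth comparison function. A comparison argument needs the time derivative only at such points.

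For intensities of identical sign, it suffices to minimize a penalized moment over $s$. For arbitrary signs, we first show that the \emph{signed} moments control $|\theta|$, using only that the $L^1$ norm does not grow. We then trap the tail moments under a barrier which vanishes to high order. This makes the mass of the wrong sign near each vortex negligible.

Several ingredients have precedents. Estimating at contact points is the basic device of the theory of viscosity solutions \cite{CIL}. Comparing a nonincreasing total mass with a signed test function is in the spirit of the stability estimate of Jerrard and Smets \cite{JS} for the binormal flow. The form taken by $\Nc$ on radial test functions and the cancellation of the first moment are classical in confinement estimates; see \cite{Mar94,ISG,BM,CGM21} and the recent work \cite{CFW}.

\subsection{Organization of the Paper}
Section \ref{sec:pre} collects notation, two elementary estimates, and the basic properties of admissible solutions. Section \ref{sec:mom} introduces the truncated moments and proves the flux estimate. Sections \ref{sec:same} and \ref{sec:boot} treat intensities of identical and of arbitrary sign, respectively. Theorems \ref{thm:main} and \ref{thm:supp} are proved in Section \ref{sec:pf}.

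\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. In Sections \ref{sec:pre}--\ref{sec:boot}, $\alpha\in[0,2)$ is arbitrary. Unless stated otherwise, constants there depend only on $\alpha,\gamma,N$, the $a_i$, and a lower bound $d$ for the distances between the point vortices. In particular, they do not depend on $T$, $\kappa$, or $\|\theta^0\|_{L^\infty}$. We set $u_\pm=\max\{\pm u,0\}$.

Let $p$ be the convolution of $u\mapsto u_+$ with a fixed smooth even probability density supported in $[-1,1]$, and let $p_h(u)\coloneqq hp(u/h)$. Then
\begin{equation}\label{eq:p}
0\le p_h'\le1,\qquad 0\le p_h''\lesssim h^{-1},\qquad 0\le p_h(u)-u_+\le\tfrac h2,\qquad p_h(u)=u_+\ \text{ for }|u|\ge h .
\end{equation}
The function $\Omega_M$ in \eqref{eq:Omega} is increasing, and $\Omega_M(Cg)\le C\Omega_M(g)$ for $C\ge1$.

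\subsection{Harmonic Analysis}
Splitting the inner integral at $|x-y|=(\|f\|_{L^1}/\|f\|_{L^\infty})^{1/2}$ gives
\begin{equation}\label{eq:Riesz}
\iint\frac{|f(x)||f(y)|}{|x-y|^\alpha}\,dx\,dy\lesssim\|f\|_{L^\infty}^{\alpha/2}\|f\|_{L^1}^{2-\alpha/2}.
\end{equation}
In particular, $\Nc(f,\varphi)$ converges absolutely if $f\in L^1\cap L^\infty$ and $\nabla^2\varphi$ is bounded.

For $\varphi\in C_c^\infty(\R^2)$ and $b\ge0$, we have
\begin{align}
\|\Dg\varphi\|_{L^\infty}&\lesssim\|\varphi\|_{L^\infty}+\|\nabla^2\varphi\|_{L^\infty},\label{eq:D1}\\
-\Dg\varphi&\le C(\|\varphi\|_{L^\infty}+b)\qquad\text{if }\nabla^2\varphi\le b\,\mathrm{Id}.\label{eq:D2}
\end{align}
Both bounds are immediate for $\gamma\in\{0,2\}$. For $\gamma\in(0,2)$, they follow by splitting
\[
-\Dg\varphi(x)=C_\gamma\int\frac{\varphi(x+z)+\varphi(x-z)-2\varphi(x)}{|z|^{2+\gamma}}\,dz,\qquad C_\gamma>0,
\]
at $|z|=1$.

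\subsection{Admissible Solutions}\label{ssec:weak}
Consider a smooth decaying solution of a transport equation with smooth divergence-free velocity, with or without (fractional) diffusion. Its $L^p$ norms, $1\le p\le\infty$, do not increase, and nonnegativity and nonpositivity are preserved; see \cite{CC} and \cite[Section 2.4]{Ros}. Hence classical solutions of \eqref{eq:gSQG} are admissible. The next lemma is standard.

\begin{lemma}\label{lem:weak}
For any admissible solution, the time integrand in \eqref{eq:weak} is continuous. For any $\theta^0\in L^1\cap L^\infty$, there is a solution on $[0,\infty)$ which is admissible on every $[0,T]$.
\end{lemma}
\begin{proof}
Let $f_n$ be bounded in $L^1\cap L^\infty$ and converge to $f$ in distributions, and let $\varphi\in C_c^\infty$. The regions $|x-y|\le\delta$ and $|x-y|\ge1/\delta$ contribute $O(\delta^{2-\alpha}+\delta^{1+\alpha})$ to $\Nc(f_n,\varphi)$, uniformly in $n$. Once these regions are cut off smoothly, the kernel belongs to $C_c(\R^4)$. Hence $\Nc(f_n,\varphi)\to\Nc(f,\varphi)$. Since $\Dg\varphi$ is continuous and vanishes at infinity, the first assertion follows.

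For existence, multiply $K$ by a smooth radial cutoff which vanishes near $0$ and equals $1$ outside $B(0,\delta)$. Also mollify the datum and add a viscosity $\delta\Delta\theta$. The new velocity is divergence-free, and each of its $C^k$ norms is controlled by $\|\theta\|_{L^1}$. A contraction argument gives a smooth solution $\theta_\delta$. It satisfies (b) and (c) of Definition \ref{def:adm}, and is therefore global. By \eqref{eq:Riesz}, the functions $t\mapsto\int\varphi\theta_\delta(t)$ are Lipschitz uniformly in $\delta\le1$. A subsequence thus converges in distributions, locally uniformly in time. The limit inherits (b) and (c), and it satisfies (a) by the first paragraph.
\end{proof}

\section{Truncated Moments of Inertia}\label{sec:mom}
\subsection{Setup}
Throughout Sections \ref{sec:mom}--\ref{sec:boot}, $(x_i)$ solves \eqref{eq:PVM} on $[0,T]$ with mutual distances at least $d$, and $\theta$ is an admissible solution with
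\[
\|\theta^0\|_{L^1}\le\sum_i|a_i|,\qquad\|\theta^0\|_{L^\infty}\le M .
\]
We usually suppress the time variable. Set
\[
\rho\coloneqq\frac{\min\{1,d\}}{10},\qquad r(x)\coloneqq\min_i|x-x_i|,\qquad\vt_i(x)\coloneqq\theta(x+x_i)1_{|x|<3\rho}.
\]
We define the mass defects, the mass of the wrong sign, and the outer mass by
\[
n_i\coloneqq|a_i|-\sigma_i\int\vt_i,\qquad\nu\coloneqq\sum_i\int(\sigma_i\vt_i)_-,\qquad w\coloneqq\int_{r>\rho/2}|\theta| .
\]
The quantity we want to bound is
\begin{equation}
E\coloneqq\int\min\{r^2,\rho^2\}|\theta|+\sum_i|n_i| .
\end{equation}
Note that $w\lesssim E\lesssim1$.

A \emph{profile} is a continuous function $\Phi:[0,\infty)\to\R$ which equals a constant $\Phi_\infty$ on $[4\rho^2,\infty)$. Its truncated moments are
\begin{equation}\label{eq:Q}
Q_i[\Phi]\coloneqq\Phi_\infty n_i+\sigma_i\int\Phi(|x|^2)\vt_i=|a_i|\Phi_\infty+\sigma_i\int\big(\Phi(|x|^2)-\Phi_\infty\big)\vt_i,\qquad Q[\Phi]\coloneqq\sum_iQ_i[\Phi].
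\end{equation}
They are linear in $\Phi$. Although they involve no absolute value of $\theta$, they control $|\theta|$.

\begin{lemma}[Coercivity]\label{lem:coer}
If $0\le\Phi\le\Phi_\infty$, then
\begin{equation}\label{eq:coer}
\int\Phi(r^2)|\theta|\le Q[\Phi],\qquad\Phi_\infty\nu\le Q[\Phi].
\end{equation}
If in addition $\Phi(\lambda)\gtrsim\min\{\lambda,\rho^2\}$, then $E\lesssim\max_iQ_i[\Phi]$.
\end{lemma}
\begin{proof}
Since $\|\theta(t)\|_{L^1}\le\sum_i|a_i|$, we have $\sum_in_i\ge\int_{r\ge3\rho}|\theta|+2\nu$. Therefore
\[
Q[\Phi]\ge\Phi_\infty\int_{r\ge3\rho}|\theta|+\sum_i\int\Big(\Phi(|x|^2)(\sigma_i\vt_i)_++\big(2\Phi_\infty-\Phi(|x|^2)\big)(\sigma_i\vt_i)_-\Big).
\]
As $2\Phi_\infty-\Phi\ge\Phi_\infty\ge\Phi$, this proves \eqref{eq:coer}. Next, $\Phi_\infty n_i\le Q_i[\Phi]+\Phi_\infty\nu\le Q_i[\Phi]+Q[\Phi]$. Since $\sum_in_i\ge0$, we also have $\sum_i|n_i|\le2\sum_i(n_i)_+$. The last assertion follows.
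\end{proof}

\begin{lemma}[Evolution]\label{lem:evol}
Let $\varphi$ be smooth and supported in $\{|x|\le2\rho\}$. Then $\int\varphi\vt_i$ is $C^1$ in time, and
\begin{equation}\label{eq:evol}
\frac{d}{dt}\int\varphi\vt_i=\Nc(\vt_i,\varphi)+\int\nabla\varphi\cdot v_i\,\vt_i-\kappa\int(\Dg\varphi)(x-x_i)\theta(x)\,dx .
\end{equation}
Here the vector field $v_i$ satisfies, for $|x|\le2\rho$ and a matrix $S_i=S_i(t)$ with $|S_i|\lesssim1$,
\begin{equation}\label{eq:v}
|v_i(x)-S_ix|\lesssim|x|^2+E+\sum_j\Big|\int y\,\vt_j(y)\,dy\Big|,\qquad|v_i(x)|\lesssim|x|+E^{1/2}.
\end{equation}
If $\varphi$ depends smoothly on time, the term $\int\p_t\varphi\,\vt_i$ is added to \eqref{eq:evol}.
\end{lemma}
\begin{proof}
Use $\varphi(x-x_i(t))$ in \eqref{eq:weak}, and split the double integral according to whether both points lie in $B(x_i,3\rho)$. By Lemma \ref{lem:weak}, this gives \eqref{eq:evol} with
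\[
v_i(x)=\int_{|y-x_i|\ge3\rho}K(x+x_i-y)\theta(y)\,dy-\dot x_i .
\]
The region $r(y)\ge3\rho$ contributes $O(E)$. For $j\ne i$, a second-order Taylor expansion about $y=x_j$ shows that the ball $B(x_j,3\rho)$ contributes
\[
a_jK(x+x_i-x_j)+O\Big(E+\Big|\int y\,\vt_j\Big|\Big).
\]
By \eqref{eq:PVM}, the first bound in \eqref{eq:v} holds with $S_i=\sum_{j\ne i}a_j\nabla K(x_i-x_j)$. The second follows because $\int|y||\vt_j|\lesssim E^{1/2}$ by Cauchy--Schwarz.
\end{proof}

\subsection{Estimate for the Flux across a Circle}
The following proposition is our substitute for \eqref{eq:old}.

\begin{prop}[Flux estimate]\label{prop:flux}
Let $s\in[1,2]$, $0<5h\le L\le\frac1{20}$, and $g,I,M>0$. Let $f$ have compact support, with $|f|\le M$ and
\[
\int|y|^2|f(y)|\,dy+\Big|\int yf(y)\,dy\Big|\le I .
\]
Suppose that $m(\ell)\coloneqq\int_{||x|^2-s|\le\ell}|f|$ satisfies
\[
m(\ell)\le g\ell\quad\text{for }h\le\ell\le L,\qquad m(\ell)\le I\ell^3\quad\text{for }L<\ell\le\tfrac1{20}.
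\]
Then, with a constant depending only on $\alpha$,
\begin{equation}
\big|\Nc\big(f,p_h(|\cdot|^2-s)\big)\big|\lesssim g\Big(M^{\alpha/2}(gh)^{1-\alpha/2}+\Omega_M(g)\Big)+I\int p_h'(|x|^2-s)|f(x)|\,dx .
\end{equation}
\end{prop}
\begin{proof}
Put $\Pi(x)\coloneqq p_h'(|x|^2-s)$. Since $K(x-y)\cdot x=K(x-y)\cdot y$, we have
\begin{equation}\label{eq:radial}
\Nc\big(f,p_h(|\cdot|^2-s)\big)=\iint\big(K(x-y)\cdot x\big)\big(\Pi(x)-\Pi(y)\big)f(x)f(y)\,dx\,dy,
\end{equation}
and the integrand is symmetric in $x$ and $y$.

Consider a pair with $\Pi(x)\ne\Pi(y)$. Then $\min\{|x|,|y|\}\le3/2$, so
\[
|K(x-y)\cdot x|\lesssim|x-y|^{-1-\alpha}.
\]
Moreover, the segment $[x,y]$ contains a point $z$ with $||z|^2-s|\le h$, and in particular $|z|\le3/2$. Hence
\begin{equation}\label{eq:strip}
|x-y|\le\ell\ \text{ and }\ h\le\ell\le1\quad\Longrightarrow\quad\big||x|^2-s\big|,\ \big||y|^2-s\big|\le h+4\ell\le5\ell .
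\end{equation}
We divide \eqref{eq:radial} into three regions.

\emph{The region $|x-y|\le h$.} Here $|\Pi(x)-\Pi(y)|\lesssim|x-y|/h$. By \eqref{eq:strip} and \eqref{eq:Riesz}, the contribution is
\[
\lesssim h^{-1}M^{\alpha/2}m(5h)^{2-\alpha/2}\lesssim gM^{\alpha/2}(gh)^{1-\alpha/2}.
\]

\emph{The region $h<|x-y|\le L/5$.} Cover it by the shells $\ell/2<|x-y|\le\ell$ with $\ell=2^{-j}L/5>h$, $j\ge0$. By \eqref{eq:strip}, one shell contributes
\[
\lesssim\ell^{-1-\alpha}m(5\ell)\min\{m(5\ell),M\ell^2\}\lesssim g\min\{g\ell^{1-\alpha},M\ell^{2-\alpha}\}.
\]
If $\alpha<1$, we sum the first entry of the minimum over dyadic $\ell\le1$. If $\alpha\ge1$, we use the first entry for $\ell>g/M$ and the second for $\ell\le g/M$. In each case the sum is $\lesssim g\,\Omega_M(g)$.

\emph{The region $|x-y|>L/5$.} By symmetry we may restrict to $|y|<|x|$, where $0\le\Pi(x)-\Pi(y)\le\Pi(x)$. Fix $x$ with $\Pi(x)>0$, so that $|x|>0.99$. It suffices to show that the integral in $y$ is $O(I\,\Pi(x))$.

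The disc $|y|\le1/2$ lies entirely in the region, and $\Pi(y)=0$ there. The function $y\mapsto K(x-y)\cdot x$ vanishes at $y=0$, and its first two derivatives are bounded on the disc uniformly in $x$. By Taylor's theorem,
\[
\Big|\int_{|y|\le1/2}K(x-y)\cdot x\,f(y)\,dy\Big|\lesssim\Big|\int_{|y|\le1/2}yf\Big|+\int|y|^2|f|\lesssim I .
\]
For $|y|>1/2$, use the shells $\ell/2<|x-y|\le\ell$ with $\ell=2^jL/5\le1/100$, $j\ge1$. By \eqref{eq:strip}, one shell contributes $\lesssim\Pi(x)\ell^{-1-\alpha}m(5\ell)\lesssim\Pi(x)I\ell^{2-\alpha}$, and these bounds sum to $O(I\,\Pi(x))$. The remaining points $y$ satisfy $|x-y|>1/200$ and carry mass at most $\int_{|y|>1/2}|f|\le4I$. This completes the proof.
\end{proof}

\section{Moment of Inertia Estimate for Identical Signs}\label{sec:same}
When the scalar has one sign, a good circle can be found by minimization.

\begin{prop}\label{prop:same}
Assume that $a_1,\dots,a_N>0$ and $\theta^0\ge0$. There are constants $C_*,t_*>0$ with the following property. If $t_0\in[0,T]$ and $\mu>0$ satisfy
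\[
E(t_0)+\kappa\le\mu,\qquad\Omega_M(\mu)\le1,
\]
then $E(t)\le C_*\mu$ for $t_0\le t\le\min\{T,t_0+t_*\}$.
\end{prop}
\begin{proof}
\emph{Step 1: the penalized moment.} Fix $h\in(0,1/100]$ so small that $M^{\alpha/2}(\mu h)^{1-\alpha/2}\le1$. For $s\in[1,2]$, let
\[
\Phi_s(\lambda)\coloneqq\lambda/\rho^2-p_h(\lambda/\rho^2-s),\qquad F_i(t,s)\coloneqq Q_i[\Phi_s](t).
\]
The profile $\Phi_s$ is a smoothing of $\min\{\lambda/\rho^2,s\}$. It is concave and nondecreasing, with $\Phi_s(0)=0$ and $(\Phi_s)_\infty=s$. Hence $\Phi_s\ge s\Phi^*$, where $\Phi^*(\lambda)\coloneqq\min\{\lambda/(4\rho^2),1\}$, and the two sides agree on $[4\rho^2,\infty)$. Since $\theta\ge0$, we obtain
\begin{equation}\label{eq:F}
F_i(t,s)\ge sQ_i[\Phi^*](t),\qquad|F_i(t,s)|\le C_0E(t),
\end{equation}
with $C_0\ge1$ independent of $h$. For a constant $H$ to be chosen, define
\[
J_i(t)\coloneqq\min_{s\in[1,2]}\Big(F_i(t,s)+H\mu\big(s-\tfrac32\big)^2\Big).
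\]
For fixed $h$, Lemma \ref{lem:evol} shows that $\p_tF_i$ is bounded, so $J_i$ is Lipschitz. Also $J_i(t_0)\le C_0\mu$.

Let $[t_0,t_1]\subset[0,T]$ be the maximal interval on which $\max_iJ_i\le2C_0\mu$. On it, \eqref{eq:F} gives $Q_i[\Phi^*]\le2C_0\mu$ for every $i$. By Lemma \ref{lem:coer},
\begin{equation}\label{eq:Emu}
E\le C_*\mu\quad\text{on }[t_0,t_1],
\end{equation}
with $C_*$ independent of $H$. We now take $H\coloneqq16C_0(2+C_*)$. By \eqref{eq:F} and \eqref{eq:Emu}, every minimizer $s$ in the definition of $J_i(t)$, $t\in[t_0,t_1]$, satisfies $|s-3/2|\le1/4$.

\emph{Step 2: mass near the selected circle.} Fix such $i$, $t$, and $s$, and put $f(x)\coloneqq\rho^2\vt_i(\rho x)$, so that $0\le f\le M$. Let $h\le\ell\le1/20$. Comparing the minimizer $s$ with $s\pm3\ell\in[1,2]$ gives
\[
2F_i(t,s)-F_i(t,s+3\ell)-F_i(t,s-3\ell)\le18H\mu\ell^2 .
\]
The terms containing $n_i$ are linear in $s$ and cancel. With $u=|x|^2-s$, the inequality therefore reads
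\[
\int\big(p_h(u+3\ell)+p_h(u-3\ell)-2p_h(u)\big)f(x)\,dx\le18H\mu\ell^2 .
\]
The expression in parentheses is nonnegative by convexity. For $|u|\le\ell$, it is at least $3\ell-|u|-h\ge\ell$ by \eqref{eq:p}. Thus $m(\ell)\le18H\mu\ell$, in the notation of Proposition \ref{prop:flux}.

\emph{Step 3: the time derivative.} We apply \eqref{eq:evol} with $\varphi(x)=\Phi_s(|x|^2)-s$. Since $\Nc(f,|\cdot|^2)=0$, Proposition \ref{prop:flux} with $L=1/20$, $g=18H\mu$, and $I\sim1$ yields
\[
|\Nc(\vt_i,\varphi)|=\rho^{-2-\alpha}\big|\Nc\big(f,p_h(|\cdot|^2-s)\big)\big|\lesssim\mu\Big(M^{\alpha/2}(\mu h)^{1-\alpha/2}+\Omega_M(\mu)\Big)+w\lesssim\mu .
\]
As $|\nabla\varphi(x)|\lesssim|x|$, the second term in \eqref{eq:evol} is $O(E)$ by \eqref{eq:v} and Cauchy--Schwarz. Concavity of $\Phi_s$ gives $\nabla^2\varphi\le2\rho^{-2}\,\mathrm{Id}$. By \eqref{eq:D2} and $\theta\ge0$, the last term in \eqref{eq:evol} is then at most $C\kappa$. Altogether, $\p_tF_i(t,s)\le C'\mu$.

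For $t'>t$, we have $J_i(t')-J_i(t)\le F_i(t',s)-F_i(t,s)$. Hence $J_i'\le C'\mu$ almost everywhere on $[t_0,t_1]$. It follows that $t_1\ge\min\{T,t_0+C_0/C'\}$, and \eqref{eq:Emu} proves the proposition with $t_*=C_0/C'$.
\end{proof}

\section{Bootstrapped Estimates for Arbitrary Signs}\label{sec:boot}
Step 2 above controls only the signed mass of an annulus. To treat arbitrary signs, we must also show that $\nu$ is very small.

\subsection{Estimate for the First and Second Moments}
Fix a smooth nondecreasing profile $q$ with $q(\lambda)=\lambda$ on $[0,\rho^2]$. Fix also $\chi\in C_c^\infty(B(0,2\rho))$ equal to $1$ on $B(0,\rho)$. Define
\[
P_i\coloneqq\int x\chi(x)\vt_i(x)\,dx,\qquad Z\coloneqq\sum_i\big(|Q_i[q]|+|P_i|\big).
\]
Lemma \ref{lem:coer} and the bound $|P_i-\int x\vt_i|\lesssim w$ imply
\begin{equation}\label{eq:EZ}
E+\sum_j\Big|\int y\,\vt_j\Big|\lesssim Z .
\end{equation}

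\begin{lemma}\label{lem:Z}
If $\varphi(x)$ is $q(|x|^2)-q_\infty$ or a component of $x\chi(x)$, then
\begin{equation}\label{eq:outer}
|\Nc(\vt_i,\varphi)|\lesssim\big(1+M^{\alpha/2}w^{1-\alpha/2}\big)w .
\end{equation}
Furthermore,
\begin{equation}\label{eq:Z}
Z(t)\le Z(0)+C\int_0^t\Big(\big(1+M^{\alpha/2}w^{1-\alpha/2}\big)Z+\kappa\Big)dt' .
\end{equation}
\end{lemma}
\begin{proof}
The integrand of $\Nc(\vt_i,\varphi)$ vanishes when both points lie in $B(0,\rho)$. If one point lies outside $B(0,\rho)$ and the other lies in $B(0,\rho/2)$, the kernel is bounded, and these pairs contribute $O(w)$. For the remaining pairs, both points lie outside $B(0,\rho/2)$, and we use \eqref{eq:Riesz}. This proves \eqref{eq:outer}.

We bound the other terms of \eqref{eq:evol}. The dissipative term is $O(\kappa)$ by \eqref{eq:D1}. For $\varphi=q(|x|^2)-q_\infty$, we have $|\nabla\varphi|\lesssim|x|$, so the term containing $v_i$ is $O(E)$. For $\varphi=x\chi$, that term equals
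\[
\int_{|x|<\rho}v_i\vt_i+O(w)=S_i\int_{|x|<\rho}x\,\vt_i+O(Z)=O(Z),
\]
by \eqref{eq:v} and \eqref{eq:EZ}. Since $w\lesssim E\lesssim Z$, integration in time gives \eqref{eq:Z}.
\end{proof}

\subsection{Estimate for the Tails}
For $\alpha<1$, the bound $w\lesssim Z$ is enough to close \eqref{eq:Z}. For $\alpha\ge1$, and for confinement of the support, we use the following comparison principle. In this subsection, constants may also depend on $k$.

\begin{prop}\label{prop:bar}
Let $k\ge4$ be an integer. There is a constant $C_\sharp\ge1$ with the following property. Given $H\ge1$, $Z_0,R_0>0$, and $\xi_0\in(0,1]$, set
\[
\Lambda\coloneqq C_\sharp H,\qquad R(t)\coloneqq R_0e^{\Lambda t},\qquad D(t)\coloneqq C_\sharp Z_0R_0^{-2}e^{\Lambda t}.
\]
Suppose that $\theta^0$ vanishes outside $\bigcup_iB(x_i(0),R_0/2)$, that $n_i(0)=0$ for all $i$, and that
\[
Z(0)\le Z_0,\qquad\kappa\le Z_0\xi_0^{k+1},\qquad R(T)\le\rho/4 .
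\]
Suppose also that on $[0,T]$ each of the quantities
\begin{equation}\label{eq:X}
X_1\coloneqq\frac{D}{R^{2+\alpha}},\qquad
X_2\coloneqq\sup_{0<\xi\le2}\frac{\Omega_{MR^2}(D\xi^{k-2})}{\xi^2R^{2+\alpha}},\qquad
X_3\coloneqq\frac{(MR^2)^{\alpha/2}(D\xi_0^{k-1})^{1-\alpha/2}}{\xi_0^2R^{2+\alpha}}
\end{equation}
is at most $H$. Then on $[0,T]$,
\begin{equation}\label{eq:barconc}
Z\lesssim Z_0e^{\Lambda t},\qquad\nu+\int_{r\ge2R}|\theta|\lesssim D\xi_0^k .
\end{equation}
\end{prop}
\begin{proof}
All implicit constants below are independent of $C_\sharp$, $H$, $Z_0$, $R_0$, and $\xi_0$. For $s\ge1/2$, define
\[
\xi(s)\coloneqq\xi_0+(2-s)_+,\qquad h(s)\coloneqq\frac{\xi_0^{k-1}}{100\,\xi(s)^{k-2}}.
\]
Then $h(s)\le\xi_0/100$, and $h$ is Lipschitz with constant at most $k$. We introduce the nonnegative nondecreasing profiles and their moments
\[
\Psi_{t,s}(\lambda)\coloneqq p_{h(s)}\Big(\frac{q(\lambda)}{R(t)^2}-s\Big),\qquad U(t,s)\coloneqq Q[\Psi_{t,s}](t).
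\]
Since $R\le\rho/4$, we have
\begin{equation}\label{eq:16}
q(\lambda)/R^2\ge16\quad\text{and}\quad\lambda/R^2\ge16\qquad\text{for }\lambda\ge\rho^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
U(t,s)<D(t)\xi(s)^k\qquad\text{on }[0,T]\times[\tfrac12,2].
\end{equation}
The function $U$ is continuous, and $U(0,\cdot)=0$ by the hypotheses on $\theta^0$. If \eqref{eq:claim} fails, there is a first time $t_0>0$ at which equality holds for some $s_0\in[1/2,2]$. We will derive a contradiction.

\emph{Step 1: bounds on $[0,t_0]$.} For $\lambda\ge\rho^2/4$, we have $\Psi_{t,2}(\lambda)\ge\rho^2/(4R^2)-2\ge\rho^2/(8R^2)$. Lemma \ref{lem:coer} and $U(t,2)\le D\xi_0^k$ therefore give
\begin{equation}\label{eq:w}
w+\nu\lesssim R^2D\xi_0^k,\qquad\text{and hence}\qquad M^{\alpha/2}w^{1-\alpha/2}\lesssim R^{4-\alpha}X_3\le H .
\end{equation}
By \eqref{eq:Z}, $\kappa\le Z_0$, and Gronwall's inequality, $Z\lesssim Z_0e^{CHt}$. For $C_\sharp\ge C$, it follows that
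\begin{equation}\label{eq:ZD}
Z\lesssim Z_0e^{\Lambda t},\qquad Z/R^2\lesssim D/C_\sharp .
\end{equation}
Since $0\le\Psi_{t,s}\le q/R^2$, we have $U\lesssim E/R^2\lesssim D/C_\sharp$. Thus $U<D$ if $C_\sharp$ is large. As $\xi(s)\ge1$ for $s\le1$, the contact point satisfies $s_0\in(1,2]$.

From now on we work at time $t_0$, and we write $\xi=\xi(s_0)$, $h=h(s_0)$, and $f_i(x)\coloneqq R^2\vt_i(Rx)$.

\emph{Step 2: mass near the contact circle.} Let $V(s)\coloneqq Q[(q/R^2-s)_+]$. We first show that
\begin{equation}\label{eq:V}
V(s)\le D\xi(s)^k+h(s)\nu,\qquad s\in[\tfrac12,3].
\end{equation}
For $s\le2$, the profile $\Psi_{t_0,s}-(q/R^2-s)_+$ takes values in $[0,h(s)]$, and it vanishes on $[\rho^2,\infty)$ by \eqref{eq:16}. Hence $U(t_0,s)-V(s)\ge-h(s)\nu$, which gives \eqref{eq:V}. For $s>2$, the profile $(q/R^2-2)_+-(q/R^2-s)_+$ is nonnegative and nondecreasing, so $V(s)\le V(2)$ by Lemma \ref{lem:coer}. Since $\xi(\cdot)$ and $h(\cdot)$ are constant on $[2,3]$, \eqref{eq:V} follows in this case too.

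For $h\le\ell\le1/20$, consider
\[
\mathcal T(u)\coloneqq(u+3\ell)_++(u-3\ell)_+-2p_h(u)=(3\ell-|u|)_+-2\big(p_h(u)-u_+\big).
\]
By \eqref{eq:p}, $\mathcal T$ is supported in $[-3\ell,3\ell]$, $0\le\mathcal T\le3\ell$, and $\mathcal T\ge\ell$ on $[-\ell,\ell]$. Let $m_i(\ell)\coloneqq\int_{||x|^2-s_0|\le\ell}|f_i|$. Using \eqref{eq:16}, \eqref{eq:V}, the equality $U(t_0,s_0)=D\xi^k$, and $h(s_0\pm3\ell)\lesssim\ell$, we find
\begin{align*}
\ell\sum_im_i(\ell)&\le\sum_i\sigma_i\int\mathcal T(|x|^2-s_0)f_i+6\ell\nu\\
&=V(s_0-3\ell)+V(s_0+3\ell)-2U(t_0,s_0)+6\ell\nu\\
&\le D\big(\xi(s_0-3\ell)^k+\xi(s_0+3\ell)^k-2\xi^k\big)+C\ell\nu .
\end{align*}
The distributional second derivative of $s\mapsto\xi(s)^k$ is $k(k-1)\xi(s)^{k-2}1_{s<2}+k\xi_0^{k-1}\delta_2$. So the second difference in the last line is $\lesssim(\xi+\ell)^{k-2}\ell^2+\xi_0^{k-1}\ell$. Moreover, $\nu\lesssim D\xi_0^{k-1}$ by \eqref{eq:w}, and $\xi_0^{k-1}=100\,\xi^{k-2}h\lesssim\xi^{k-2}\ell$. We conclude that
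\begin{equation}\label{eq:mi}
m_i(\ell)\lesssim D(\xi+\ell)^{k-2}\ell,\qquad h\le\ell\le\tfrac1{20}.
\end{equation}

\emph{Step 3: the flux.} Set
\[
G\coloneqq\int\frac{q(r^2)}{R^2}\,p_h'\Big(\frac{q(r^2)}{R^2}-s_0\Big)|\theta|,
\]
and note that $\int p_h'(|x|^2-s_0)|f_i|\lesssim G$. We have $|f_i|\le MR^2$. By \eqref{eq:EZ} and \eqref{eq:ZD},
\[
\int|y|^2|f_i|+\Big|\int yf_i\Big|\lesssim Z/R^2\lesssim D .
\]
In view of \eqref{eq:mi} and $k\ge4$, Proposition \ref{prop:flux} applies with $L=\min\{\xi,1\}/20\ge5h$, $g\sim D\xi^{k-2}$, and $I\sim D$. Since $gh\sim D\xi_0^{k-1}$ and $\xi_0\le\xi\le2$, it gives
\begin{equation}\label{eq:fluxbar}
R^{-2-\alpha}\big|\Nc\big(f_i,p_h(|\cdot|^2-s_0)\big)\big|\lesssim(X_3+X_2)D\xi^k+X_1G\lesssim H(D\xi^k+G).
\end{equation}

\emph{Step 4: the time derivative.} Let $\varphi(x)\coloneqq\Psi_{t_0,s_0}(|x|^2)-(\Psi_{t_0,s_0})_\infty$. By \eqref{eq:Q} and Lemma \ref{lem:evol},
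\begin{align*}
\p_tU(t_0,s_0)&=-2\Lambda Q\Big[\frac q{R^2}\,p_h'\Big(\frac q{R^2}-s_0\Big)\Big]+\sum_i\sigma_i\Nc(\vt_i,\varphi)\\
&\quad+\sum_i\sigma_i\int\nabla\varphi\cdot v_i\,\vt_i-\kappa\sum_i\sigma_i\int(\Dg\varphi)(x-x_i)\theta\\
&\eqqcolon\mathrm{Term}_1+\mathrm{Term}_2+\mathrm{Term}_3+\mathrm{Term}_4 .
\end{align*}
\begin{itemize}[leftmargin=*]
\item The profile in $\mathrm{Term}_1$ is nonnegative and nondecreasing. By Lemma \ref{lem:coer}, $\mathrm{Term}_1\le-2\Lambda G$.
\item By \eqref{eq:16}, $\varphi$ differs by a constant from $p_h(|x|^2/R^2-s_0)+R^{-2}\big(q(|x|^2)-|x|^2\big)$. Since $\Nc(\vt_i,|\cdot|^2)=0$, rescaling gives
\[
\Nc(\vt_i,\varphi)=R^{-2-\alpha}\Nc\big(f_i,p_h(|\cdot|^2-s_0)\big)+R^{-2}\Nc\big(\vt_i,q(|\cdot|^2)\big).
\]
The last term is $O(HD\xi_0^k)$ by \eqref{eq:outer} and \eqref{eq:w}. Together with \eqref{eq:fluxbar}, this shows $|\mathrm{Term}_2|\lesssim H(D\xi^k+G)$.
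\item On the support of $\nabla\varphi$, we have $R/2\le|x|\le2\rho$, and so $|x|^2\lesssim q(|x|^2)$. Since $E\lesssim R^2D\le R^2H$, \eqref{eq:v} gives $|v_i(x)|\lesssim H|x|$ there. Also $|\nabla\varphi|\lesssim R^{-2}|x|\,p_h'(q(|x|^2)/R^2-s_0)$. Hence $|\mathrm{Term}_3|\lesssim HG$.
\item We have $|x|\lesssim R$ wherever $p_h''(q(|x|^2)/R^2-s_0)\ne0$. It follows that $\|\varphi\|_{L^\infty}+\|\nabla^2\varphi\|_{L^\infty}\lesssim R^{-2}h^{-1}$. By \eqref{eq:D1} and $\kappa R^{-2}\le D\xi_0^{k+1}$,
\[
|\mathrm{Term}_4|\lesssim D\xi_0^{k+1}h^{-1}\lesssim D\xi_0^2\xi^{k-2}\le D\xi^k .
\]
\end{itemize}
Because $t_0$ is the first contact time, $\p_tU(t_0,s_0)\ge D'(t_0)\xi^k=\Lambda D\xi^k$. Collecting the estimates, we obtain
\[
C_\sharp H\,(D\xi^k+2G)\le CH\,(D\xi^k+G),
\]
which is false for $C_\sharp>C$. This proves \eqref{eq:claim}.

The bounds \eqref{eq:w} and \eqref{eq:ZD} therefore hold on all of $[0,T]$. Finally, $\Psi_{t,2}(r^2)\ge2$ for $r\ge2R$, so Lemma \ref{lem:coer} gives $\int_{r\ge2R}|\theta|\le U(t,2)\le D\xi_0^k$. This establishes \eqref{eq:barconc}.
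\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:supp}}\label{sec:pf}
Constants may now depend on $C_1$ and $C_2$, and $\ep$ is always taken sufficiently small. In Theorem \ref{thm:main}, we let $d$ be the minimal distance between the point vortices on $[0,T]$, with $d=1$ if $N=1$. For any $\zeta>0$, the fixed time $T$ of that theorem satisfies $T\le\zeta|\log\ep|$ once $\ep$ is small.

\subsection{Choice of Parameters}
Let $(x_i^\ep)$ solve \eqref{eq:PVM} starting from the centers $x_i^\ep(0)\coloneqq a_i^{-1}\int x\,\theta_{i,\ep}^0$. These lie within $C_1\ep$ of $x_i^0$. If $T\le\zeta|\log\ep|$ and $\zeta$ is small, Gronwall's inequality shows that the points $x_i^\ep$ stay $d/2$ apart on $[0,T]$ and that
\begin{equation}\label{eq:shift}
|x_i^\ep(t)-x_i(t)|\lesssim\ep e^{Ct}.
\end{equation}
We apply Sections \ref{sec:mom}--\ref{sec:boot} to $\theta_\ep$ and $(x_i^\ep)$, with $d/2$ in place of $d$ and $M=C_2\ep^{-2}$. By \eqref{eq:data}, we have $\|\theta_\ep^0\|_{L^1}=\sum_i|a_i|$, $n_i(0)=0$, and $P_i(0)=0$. Hence
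\[
E(0)+Z(0)\le Z_0\coloneqq C_3\ep^2
\]
for some constant $C_3\ge1$.

Next we evaluate the quantities \eqref{eq:X}. Let $\alpha<3/2$, $k\ge10$, $H=1$, and $R_0=\ep^b$ with $0<b<\beta_\alpha$. On $[0,T]$,
\[
\ep^b\le R\le\ep^{b-\Lambda\zeta},\qquad\ep^{2-2b}\le D\lesssim\ep^{2-2b-\Lambda\zeta}.
\]
Using $(k-2)(2-\alpha)\ge2$ for $X_2$, we obtain
\begin{align}
X_1&\lesssim\ep^{2-(4+\alpha)b-C\zeta},\label{eq:X1}\\
X_2&\lesssim
\begin{cases}
|\log\ep|\,X_1,&\alpha\le1,\\
\ep^{6-4\alpha-(8-3\alpha)b-C\zeta},&\alpha>1,
\end{cases}\label{eq:X2}\\
X_3&\lesssim\ep^{2-2\alpha-(4-\alpha)b-C\zeta}\,\xi_0^{(k-1)(1-\alpha/2)-2},\label{eq:X3}
\end{align}
with constants depending on $k$. Since $b<\beta_\alpha$, we can choose $\zeta$, depending on $k$ and $b$, so that $X_1,X_2\le1$ and $R(T)\le\rho/4$ for small $\ep$. The support hypothesis of Proposition \ref{prop:bar} holds because $b<1$. None of these conditions involves $\xi_0$. To apply the proposition, it remains to choose $\xi_0$ so that
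\begin{equation}\label{eq:remain}
X_3\le1,\qquad\kappa\le Z_0\xi_0^{k+1}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:supp}}
Take $k=10$ and $b\in(\beta,\beta_\alpha)$. The exponent of $\xi_0$ in \eqref{eq:X3} is positive, and $\kappa=0$. So for fixed $\ep$, \eqref{eq:remain} holds for all sufficiently small $\xi_0$. Let $\xi_0\to0^+$ in \eqref{eq:barconc}. We find that $\nu=0$ and that $\theta_\ep(t)$ vanishes almost everywhere outside the balls $B(x_i^\ep(t),2\ep^{b-\Lambda\zeta})$. After decreasing $\zeta$, \eqref{eq:shift} shows that these balls lie in $B(x_i(t),\ep^\beta/2)$.

Finally, the gradient of $\chi(x-x_i^\ep(t))$ vanishes on the support of $\theta_\ep(t)$. Using this test function in \eqref{eq:weak} shows that the integral of $\theta_\ep(t)$ over the $i$-th ball is constant, and hence equal to $a_i$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Constants may now depend on $T$. We first show that
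\begin{equation}\label{eq:Efinal}
\sup_{0\le t\le T}E(t)\lesssim\ep^2+\kappa .
\end{equation}
\begin{description}[leftmargin=*]
\item[Case (A).] Replacing $(\theta,a_i,K)$ by $(-\theta,-a_i,-K)$ affects none of our estimates, so we may assume that $a_i>0$. Let $\mu_0\coloneqq Z_0+\kappa$. Then
\[
\Omega_M(\mu_0)\lesssim
\begin{cases}
\ep^2+\kappa,&\alpha<1,\\
(\ep^2+\kappa)|\log\ep|,&\alpha=1,\\
\ep^{6-4\alpha}+\kappa^{2-\alpha}\ep^{2-2\alpha},&\alpha>1,
\end{cases}
\]
and this tends to zero. For small $\ep$, we may therefore apply Proposition \ref{prop:same} successively at the times $jt_*\le T$, $j=0,1,\dots$, with $\mu=(C_*+1)^j\mu_0$. The number of steps does not depend on $\ep$, so \eqref{eq:Efinal} follows.

\item[Case (B), $\alpha<1$.] Consider the maximal interval starting at $0$ on which $M^{\alpha/2}Z^{1-\alpha/2}\le1$. On it, \eqref{eq:Z} and $w\lesssim Z$ give $Z\lesssim\ep^2+\kappa$. Thus
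\[
M^{\alpha/2}Z^{1-\alpha/2}\lesssim\ep^{2-2\alpha}+\kappa^{(2-\alpha)/2}\ep^{-\alpha}\longrightarrow0 .
\]
By continuity of $Z$, the interval is all of $[0,T]$, and \eqref{eq:Efinal} follows from \eqref{eq:EZ}.

\item[Case (B), $1\le\alpha<3/2$.] After decreasing $\tau$ slightly, we may assume that $\kappa\le\ep^\tau$ with $\tau>2\alpha/(2-\alpha)\ge2$. Set $\xi_0\coloneqq\ep^{(\tau-2)/(k+1)}$, so that $\kappa\le Z_0\xi_0^{k+1}$. Apart from the term $-C\zeta$, the total exponent of $\ep$ in \eqref{eq:X3} is
\[
2-2\alpha-(4-\alpha)b+(\tau-2)\frac{(k-1)(1-\alpha/2)-2}{k+1}.
\]
As $k\to\infty$ and $b\to0^+$, this tends to $\tau(1-\alpha/2)-\alpha>0$. We fix $k$ large, then $b$ small, then $\zeta$ small, so that \eqref{eq:remain} holds for small $\ep$. Proposition \ref{prop:bar} gives $E\lesssim Z\lesssim\ep^2e^{\Lambda T}$.

\item[Case (B), $\alpha=3/2$.] Choose $k$ and $\xi_0$ as in the preceding case, but take $R_0=\rho/12$ and leave $H$ free. For $t\le1/\Lambda$, we have $\rho/12\le R\le\rho/4$ and $D\sim\ep^2$, uniformly in $H$. Hence \eqref{eq:X1}--\eqref{eq:X3} hold with $b=\zeta=0$ and with constants independent of $H$. Since $6-4\alpha=0$, all three quantities are bounded independently of $\ep$ and $H$. We take $H\ge1$ to be such a bound. Proposition \ref{prop:bar} then gives \eqref{eq:Efinal} with $T$ replaced by $T_*\coloneqq\min\{T,1/(C_\sharp H)\}$.
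\end{description}

We now deduce the theorem from \eqref{eq:Efinal}. For bounded continuous $f$,
\[
\Big|\int f\theta_\ep-\sum_ia_if(x_i^\ep)\Big|\le\sum_i\int|f(x_i^\ep+x)-f(x_i^\ep)|\,|\vt_i(x)|\,dx+C\|f\|_{L^\infty}E .
\]
If $f\in W^{1,\infty}$, the right-hand side is $\lesssim\|f\|_{W^{1,\infty}}E^{1/2}$ by Cauchy--Schwarz. Together with \eqref{eq:shift} and \eqref{eq:Efinal}, this gives the stated rate.

In general, let $\omega_f$ be a modulus of continuity of $f$ on the closed unit neighborhood of the trajectories $x_i([0,T])$. For any $\delta\in(0,\rho)$, Chebyshev's inequality bounds the right-hand side by $C\omega_f(\delta)+C\|f\|_{L^\infty}\delta^{-2}E$. Using \eqref{eq:shift} again, and letting $\ep\to0^+$ and then $\delta\to0^+$, we obtain \eqref{eq:conv}. \qed

\end{document}
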